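\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\wtil}{\widetilde}

\title{A short proof of the K\"unneth formula for toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Annala proved the K\"unneth formula for products with a toric variety in every oriented Borel--Moore homology theory with localization and descent. We give a short proof, in which the torus-equivariant computations are replaced by one identity for the diagonal of a smooth complete toric variety. The proof applies without change to theories on schemes with a group action.
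\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fulton, MacPherson, Sottile and Sturmfels \cite{FMSS} showed that the Chow group of $X\times Y$ is the tensor product of the Chow groups of the factors whenever $X$ is toric. They deduced that the operational Chow cohomology of a complete toric variety is dual to its Chow homology. Totaro \cite{Tot14} extended both results to linear varieties, and Anderson and Payne \cite{AP} proved analogues in $K$-theory. These proofs use a presentation of the Chow groups, or else higher Chow groups or higher $K$-theory. A general oriented Borel--Moore homology theory $B_*$ offers no such tools, and its localization sequence is only right exact. This is enough to make the K\"unneth map surjective, so the problem is injectivity.

Annala \cite{Ann} solved this problem by passing to the torus-equivariant theory $B^T_*$, an inverse limit over approximations of the classifying space. He computes this theory on orbits in terms of power series rings, and uses Chern classes to show that closed orbits of a smooth toric variety give injective pushforwards. An induction on the fan and a descent argument then give an equivariant formula, and a comparison theorem leads back to $B_*$.

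We show that right exactness suffices, and that one can work in $B_*$ throughout. On a smooth complete variety, surjectivity of the K\"unneth map implies injectivity, because a decomposition of the diagonal gives an explicit left inverse. Every toric variety is reached from a smooth complete one by removing some orbits and then contracting along an envelope. Each of these two steps is a right exact sequence, and to carry an isomorphism across it we need only surjectivity for its first term. No Chern classes, projective bundle formula, formal group law or inverse limit enter.

\subsection{Outline of the article}

Section \ref{Background} lists the axioms and proves surjectivity. Section \ref{KunnethSec} proves injectivity, completing the proof of the following result \cite[Theorem 4.1]{Ann}.

\begin{thm*}
Let $B_*$ be an oriented Borel--Moore homology theory satisfying localization and descent, and let $X$ be a toric variety. For every scheme $Y$, the exterior product induces an isomorphism
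\[
B_*(X)\otimes_{B^*}B_*(Y)\xrightarrow{\ \sim\ }B_*(X\times Y).
\]
\end{thm*}

The remaining two subsections are not needed for the proof. Section \ref{EquivSec} treats the Borel-equivariant groups $B^G_*$. For these we get a formula with a completed tensor product in general, and with the ordinary one whenever $B^G_*$ itself satisfies localization and descent. An example shows that this proviso cannot be omitted. Section \ref{UCTSec} recalls how the universal coefficient theorem follows.

The ingredients of the proof are known, and our contribution is to combine them so that the equivariant theory is not needed. The surjectivity argument is Totaro's \cite{Tot14}, adapted to $B_*$ in \cite[Proposition 2.8]{Ann}; see \cite{BS} for related permanence properties in Chow theory. The descent step, with its stratification of a fibre product by tori, is that of \cite[Lemma 4.3]{Ann}. Using the diagonal to produce dual bases is a classical device, for which see Ellingsrud and Str\o mme \cite{ES} and \cite[Theorem 4.1]{Tot16}. For smooth projective cellular varieties, the K\"unneth formula in oriented theories also follows from the motivic decompositions of \cite{NZ}.

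\subsection{Conventions and notations}

We work over a field $k$ of any characteristic, and fix a linear algebraic group $G$, which the reader may take to be trivial. Schemes are separated, of finite type over $k$, and carry a $G$-action. Morphisms and subschemes respect the action, and $G$ acts diagonally on products.

A toric variety $X_\Delta$ is given by a split torus $T$ and a fan $\Delta$ in $N_\R$, where $N$ is the cocharacter lattice of $T$. The dual lattice is $M$. The group $G$ acts on $X_\Delta$ through a homomorphism $G\to T$. Every $G$-action commuting with $T$ has this form, since it acts on the dense orbit by translations.

\section{Background}\label{Background}

\subsection{Oriented Borel--Moore homology theories}

Such a theory \cite{LM,Ann} assigns a graded abelian group $B_*(W)$ to each scheme $W$, with $B_*(\emptyset)=0$. It has functorial proper pushforwards and functorial l.c.i.\ pullbacks. It also has an associative and commutative exterior product $\times$, with unit $1\in B_0(\pt)$. Of its axioms we use only the following three.
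\begin{enumerate}
\item[(B1)] In a transverse (that is, Tor-independent) Cartesian square with $f$ l.c.i.\ and $g$ proper, $f^*g_*=g'_*f'^*$, where primes denote base changes.
\item[(B2)] We have $(f\times g)_*(x\times y)=f_*x\times g_*y$ for proper $f,g$, and $(f\times g)^*(x\times y)=f^*x\times g^*y$ for l.c.i.\ $f,g$.
\item[(B3)] For a representation $V$ of $G$, pullback from $Y$ to $V\times Y$ is an isomorphism.
\end{enumerate}
Thus all groups are modules over the ring $B^*=B_{-*}(\pt)$, all maps are linear, and there is a \emph{K\"unneth map}
\[
\kappa_{W,Y}\colon B_*(W)\otimes_{B^*}B_*(Y)\to B_*(W\times Y),\qquad x\otimes y\mapsto x\times y.
\]
For smooth $W$, let $1_W$ be the pullback of $1$. By (B2), the pullback of $y\in B_*(Y)$ to $W\times Y$ is $1_W\times y$.

By an \emph{envelope} we mean a proper morphism whose target is a finite union of locally closed subschemes, over each of which it has a section. We assume \emph{localization} and \emph{descent}.
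\begin{enumerate}
\item[(L)] For $Z\subset W$ closed, $B_*(Z)\to B_*(W)\to B_*(W\setminus Z)\to0$ is exact.
\item[(D)] For an envelope $W\to W''$, the following sequence is exact:
\[
B_*(W\times_{W''}W)\xrightarrow{\pr_{1*}-\pr_{2*}}B_*(W)\to B_*(W'')\to0.
\]
\end{enumerate}
Our envelopes are envelopes in the usual sense, equivariant or not: to lift a subvariety birationally, use a section at its generic point. So (D) follows from the usual descent axiom. In characteristic zero, algebraic bordism $\Omega_*$ has all these properties \cite{LM,GKd,GKp}.

\subsection{Schemes stratified by tori}

Call $(W',W,W'')$ an \emph{exact triple} if it is either $(Z,W,W\setminus Z)$ as in (L) or $(W\times_{W''}W,W,W'')$ as in (D).

\begin{lem}\label{Chase}
Let $(W',W,W'')$ be an exact triple and $Y$ a scheme. Write $\kappa',\kappa,\kappa''$ for the K\"unneth maps of $W',W,W''$ with $Y$.
\begin{enumerate}
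\item[(a)] If $\kappa$ is surjective, so is $\kappa''$.
\item[(b)] If $\kappa'$ and $\kappa''$ are surjective, so is $\kappa$.
\item[(c)] If $\kappa'$ is surjective and $\kappa$ is bijective, then $\kappa''$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
The product of an exact triple with $Y$ is an exact triple, and the tensor product is right exact. With (B2), this gives a commutative diagram with exact rows
{\small
\[
\minCDarrowwidth14pt
\begin{CD}
B_*(W')\otimes B_*(Y)@>>>B_*(W)\otimes B_*(Y)@>>>B_*(W'')\otimes B_*(Y)@>>>0\\
@V\kappa'VV@V\kappa VV@V\kappa''VV\\
B_*(W'\times Y)@>>>B_*(W\times Y)@>>>B_*(W''\times Y)@>>>0,
\end{CD}
\]}%
where the tensor products are over $B^*$. Part (a) is immediate, and (b) and (c) are instances of the five lemma.
\end{proof}

\begin{defn}
A scheme is a \emph{torus} if it is isomorphic to some $\Gm^d$, with $G$ acting through a homomorphism $G\to\Gm^d$. A scheme is \emph{stratified by tori} if, as a set, it is the disjoint union of locally closed tori $S_1,\dots,S_r$ such that every $S_1\cup\dots\cup S_i$ is closed.
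\end{defn}

\begin{lem}\label{Onto}
If $W$ is stratified by tori, then $\kappa_{W,Y}$ is surjective for all $Y$.
\end{lem}

\begin{proof}
For a representation $V$, every class on $V\times Y$ has the form $1_V\times y$, by (B3). A torus is open in a representation, so Lemma \ref{Chase}(a) gives the claim for tori. In general, apply Lemma \ref{Chase}(b) to $(S_1,W,W\setminus S_1)$ and induct on $r$, starting from the empty scheme.
\end{proof}

\section{K\"unneth formula and its consequences}

\subsection{K\"unneth formula}\label{KunnethSec}

\begin{thm}\label{Kunneth}
Suppose that $B_*$ satisfies localization and descent, and let $X=X_\Delta$ be a toric variety. Then $\kappa_{X,Y}$ is an isomorphism for every scheme $Y$.
\end{thm}

The first lemma is the source of all injectivity.

\begin{lem}\label{Diagonal}
Let $P$ be a smooth complete variety. If $\kappa_{P,P}$ is surjective, then $\kappa_{P,Y}$ is injective for every $Y$.
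\end{lem}

\begin{proof}
Let $p\colon P\to\pt$ be the structure map and $\delta\colon P\to P\times P$ the diagonal. Both are proper and l.c.i. For $b\in B_*(P)$ and $z\in B_*(P\times Y)$, put
\[
\langle b,z\rangle=(p\times\id_Y)_*(\delta\times\id_Y)^*(b\times z)\in B_*(Y).
\]
Taking $Y=\pt$ defines $\langle b,x\rangle\in B^*$ for $x\in B_*(P)$, and (B2) gives $\langle b,x\times y\rangle=\langle b,x\rangle y$.

By hypothesis we can write $\delta_*1_P=\sum_i a_i\times b_i$. The partial diagonals $\delta\times\id$ and $\id\times\delta$ in $P\times P\times P$ meet transversally along the small diagonal, so (B1) gives $(\id\times\delta)^*(\delta\times\id)_*=\delta_*\delta^*$. Hence, for $x\in B_*(P)$,
\begin{align*}
\sum_i a_i\langle b_i,x\rangle
&=(\id\times p)_*(\id\times\delta)^*\Bigl(\sum_i a_i\times b_i\times x\Bigr)\\
&=(\id\times p)_*(\id\times\delta)^*(\delta\times\id)_*(1_P\times x)\\
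&=(\id\times p)_*\,\delta_*\,\delta^*\,(p\times\id)^*x=x.
\end{align*}
The last equality holds because $\delta$ is a section of both projections. Therefore the additive map $z\mapsto\sum_i a_i\otimes\langle b_i,z\rangle$ sends $x\times y$ to
\[
\sum_i a_i\otimes\langle b_i,x\rangle y=\sum_i a_i\langle b_i,x\rangle\otimes y=x\otimes y,
\]
so it is a left inverse of $\kappa_{P,Y}$.
\end{proof}

The second lemma uses three standard facts about fans \cite[Sections 2.4, 2.6, 3.1]{Ful}, valid over any field.
\begin{itemize}
\item Every fan has a nonsingular subdivision.
\item The orbits of $X_\Delta$ are the tori $O_\sigma=\Spec\,k[\sigma^\perp\cap M]$ for $\sigma\in\Delta$. The boundary of an orbit consists of orbits of smaller dimension.
\item A subdivision of $\Delta$ induces a proper morphism. It maps $O_\tau$ to $O_\sigma$, where $\sigma$ is the smallest cone of $\Delta$ containing $\tau$, by the homomorphism dual to $\sigma^\perp\cap M\subset\tau^\perp\cap M$.
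\end{itemize}

\begin{lem}\label{Model}
There are a smooth complete variety $P$, an open subscheme $\wtil X\subset P$ and an envelope $\wtil X\to X$ such that $P$, $P\setminus\wtil X$ and $\wtil X\times_X\wtil X$ are stratified by tori.
\end{lem}

\begin{proof}
We start as in the proof of the toric Chow lemma. Write each cone of $\Delta$ as a finite intersection of rational half-spaces. The boundary hyperplanes, together with the coordinate hyperplanes, cut $N_\R$ into a complete fan. Let $\Sigma$ be a nonsingular subdivision of this fan. Every cone of $\Delta$ is a union of cones of $\Sigma$, so the cones of $\Sigma$ lying in cones of $\Delta$ form a subdivision $\wtil\Delta$ of $\Delta$.

Put $P=X_\Sigma$ and $\wtil X=X_{\wtil\Delta}$. The orbits, listed by increasing dimension, stratify $P$ and $P\setminus\wtil X$. The morphism $\wtil X\to X$ is proper. If $O_\tau$ maps to $O_\sigma$, then $\sigma^\perp\cap M$ is saturated in $\tau^\perp\cap M$, hence a direct summand. So $O_\tau\to O_\sigma$ is a projection $O_\sigma\times K_\tau\to O_\sigma$, where $K_\tau$ is a split torus of dimension $\dim\sigma-\dim\tau$.

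Each $\sigma\in\Delta$ contains some $\tau\in\wtil\Delta$ of the same dimension, and for this $\tau$ the map $O_\tau\to O_\sigma$ is a $T$-equivariant isomorphism. Thus $\wtil X\to X$ is an envelope. Finally, $\wtil X\times_X\wtil X$ is the disjoint union of the locally closed subschemes
\[
O_\tau\times_{O_\sigma}O_{\tau'}\cong O_\sigma\times K_\tau\times K_{\tau'},
\]
where $O_\tau$ and $O_{\tau'}$ map to the same orbit $O_\sigma$. These are split tori on which $T$, and hence $G$, acts through a homomorphism. Listing them by increasing $\dim O_\tau+\dim O_{\tau'}$ gives a stratification.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kunneth}]
Take $P$ and $\wtil X$ from Lemma \ref{Model}. By Lemma \ref{Onto}, the K\"unneth maps of $P$, $P\setminus\wtil X$ and $\wtil X\times_X\wtil X$ with any scheme are surjective. In particular $\kappa_{P,P}$ is surjective, so $\kappa_{P,Y}$ is bijective by Lemma \ref{Diagonal}. Now apply Lemma \ref{Chase}(c) to the exact triples
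\[
(P\setminus\wtil X,\ P,\ \wtil X)\qquad\text{and}\qquad(\wtil X\times_X\wtil X,\ \wtil X,\ X).
\]
The first shows that $\kappa_{\wtil X,Y}$ is bijective, and the second then shows that $\kappa_{X,Y}$ is.
\end{proof}

\subsection{Borel-equivariant groups}\label{EquivSec}

In this subsection $B_*$ is a theory on schemes without group action, satisfying localization and descent. Let $U$ be an open subset of a representation of $G$, with free action and quasi-projective quotient $S=U/G$. For a $G$-scheme $W$ put
\[
W_U=(U\times W)/G,\qquad B^U_*(W)=B_{*+\dim S}(W_U).
\]
As usual, we consider only those $W$ for which these quotients are schemes. This class is closed under products and subschemes, and it contains every scheme on which $G$ acts through a split torus. The product on $B^U_*$ is that of $B_*$, followed by pullback along $W_U\times_SW'_U\to W_U\times W'_U$. The Borel-equivariant theory is $B^G_d=\varprojlim_UB^U_d$, the limit being taken along a good system of representations \cite{HML,GKb}.

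\begin{cor}\label{Equiv}
Let $X$ be a toric variety and $Y$ a $G$-scheme.
\begin{enumerate}
\item[(a)] For every $d$,
\[
B^G_d(X\times Y)\cong\varprojlim_U\bigl(B^U_*(X)\otimes_{B^U_*(\pt)}B^U_*(Y)\bigr)_d.
\]
\item[(b)] If $B^G_*$ satisfies localization and descent, then
\[
B^G_*(X)\otimes_{B^*_G}B^G_*(Y)\xrightarrow{\ \sim\ }B^G_*(X\times Y).
\]
\end{enumerate}
\end{cor}

\begin{proof}
The functor $W\mapsto W_U$ preserves proper and l.c.i.\ maps, transverse squares, vector bundles and exact triples. Each $W_U$ is flat over the smooth scheme $S$. So the embedding that defines the product is regular, and transverse to every map $f_U\times g_U$. Hence $B^U_*$ inherits from $B_*$ all the properties listed in Section \ref{Background}. Applying Theorem \ref{Kunneth} to each $B^U_*$ gives (a). All these properties except (L) and (D) pass to the limit, so (b) is Theorem \ref{Kunneth} for $B^G_*$.
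\end{proof}

The hypothesis of (b) holds for Chow groups, where the limit stabilizes in each degree. The conclusion of (b) is stated without this hypothesis in \cite[Theorem 4.5]{Ann}, on the basis of the assertion in \cite[Section 3.1]{Ann} that localization and descent always pass to $B^G_*$. Khan and Ravi \cite[Introduction]{KR} point out that localization for $\Omega^G_*$ is an open question, so for $\Omega^G_*$ we claim only (a) unconditionally. For a general theory, the hypothesis cannot be dropped.

\begin{ex}
Let $E$ be an elliptic curve over $\Q$, let $k=\bigcup_n\Q(E^n)$, and let $Y=E_k$. The Grothendieck group of coherent sheaves is
\[
G_0(Y)=\Z^2\oplus E(k)=\Z^2\oplus E(\Q)\oplus\bigoplus_{n\ge1}\Z e_n,
\]
where $e_n$ is the $n$th projection to $E$. Let $R=\prod_{n\ge1}\Z/2^n$, and let $\epsilon_n\in R$ be the unit of the $n$th factor. The theory $B_*=G_0\otimes R[\beta,\beta^{-1}]$ satisfies localization and descent, since $G_0$ does (see \cite[Section 2.7]{AP} for descent). It is periodic, so we suppress $\beta$ and the grading.

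Let $G=\Gm$ act trivially on $Y$, and with weight $2$ on $X=\Gm$. For $U=\mathbb A^i\setminus0$, the scheme $X_U$ is the complement of the zero section in $\mathcal O(\pm2)$ over $\mathbb P^{i-1}$. Put $H=G_0(Y)\otimes R$, $t=1-[\mathcal O(-1)]$ and $\theta=1-[\mathcal O(-2)]=t(2-t)$. The projective bundle formula and localization for $G_0$ give $B_G^*=R[[t]]$, $B^G_*(Y)=H[[t]]$, and
\[
B^G_*(X)=\varprojlim_iR[t]/(t^i,\theta),\qquad B^G_*(X\times Y)=\varprojlim_iH[t]/(t^i,\theta)H[t].
\]
Modulo $2^n$ we have $t^{n+1}=\theta h_n$, where $h_n=-(t^{n-1}+2t^{n-2}+\dots+2^{n-1})$. Computing in each factor of $R$, we get $B^G_*(X)=R[[t]]/(\theta)$. So the map in (b) is the natural map
\[
H[[t]]/\theta H[[t]]\to\varprojlim_iH[t]/(t^i,\theta)H[t].
\]
It kills $s=\sum_nt^{n+1}\epsilon_ne_n$, because each term is divisible by $\theta$. Suppose that $s=\theta g$ with $g\in H[[t]]$. In $(\Z/2^n)[[t]]$ the element $\theta$ divides $t^{n+1}$, so it is not a zero divisor. The component of $g$ along $\epsilon_ne_n$ is therefore $h_n$, whose constant term $-2^{n-1}$ is nonzero. Thus $g(0)\in H$ involves every $e_n$, which is impossible in a direct sum. The map in (b) is not injective.
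\end{ex}

\subsection{Universal coefficient theorem}\label{UCTSec}

We return to the setting of Theorem \ref{Kunneth}, and assume that $B_*$ also has refined l.c.i.\ pullbacks \cite{GKb}. These commute with proper pushforwards and exterior products. A class $c\in\op B^d(X)$ is a family of homomorphisms $c_f\colon B_*(Y)\to B_{*-d}(Y)$, one for each $f\colon Y\to X$. The family must commute with four operations: proper pushforward, smooth pullback, refined pullback, and exterior product with a fixed class. The following deduction is that of \cite{FMSS} and \cite[Section 4.2]{Ann}, and we include it for completeness.

\begin{cor}
Let $X$ be a complete toric variety, with structure map $p$. Then $c\mapsto p_*c_{\id}$ is an isomorphism of graded modules
\[
\op B^*(X)\xrightarrow{\ \sim\ }\Hom_{B^*}(B_*(X),B^*).
\]
\end{cor}

\begin{proof}
Let $\psi\colon B_*(X)\to B^*$ be linear and homogeneous. By Theorem \ref{Kunneth}, there is a unique homomorphism $\psi_Y\colon B_*(X\times Y)\to B_*(Y)$ with $\psi_Y(x\times y)=\psi(x)y$. For $f\colon Y\to X$, with graph $\gamma_f\colon Y\to X\times Y$, put $c^\psi_f=\psi_Y\gamma_{f*}$.

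The four operations commute with $\psi_Y$, as one checks on products $x\times y$. They commute with $\gamma_{f*}$, because graphs are closed embeddings compatible with base change in $Y$. So $c^\psi$ is an operational class, and $p_*c^\psi_{\id}=\psi\circ(\id\times p)_*\gamma_{\id*}=\psi$.

Conversely, given $c$, put $\psi=p_*c_{\id}$. Then $(p\times\id)_*c_{\pr_X}$ agrees with $\psi_Y$ on products, hence everywhere. It follows that
\[
c_f=(p\times\id)_*\gamma_{f*}c_f=(p\times\id)_*c_{\pr_X}\gamma_{f*}=c^\psi_f.\qedhere
\]
\end{proof}

\end{document}
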